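\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remarks}[prop]{Remarks}

\newcommand{\mouf}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\numberwithin{equation}{section}

\begin{document}
\title[Root groups of special Moufang sets]{Regular automorphisms of order three and the root groups of special Moufang sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The root groups of a special Moufang set are conjectured to be abelian.
We prove this when they contain an element of prime order $p\equiv 1\pmod 3$.
Together with earlier results, this settles the conjecture for root groups of
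prime exponent $p$ whenever $p\not\equiv 11\pmod{12}$. The main step holds in
every characteristic: a special Moufang set that has an automorphism of order
$3$ with exactly two fixed points has abelian root groups.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Moufang set} $\mouf$ is a set $X$, with $|X|\ge 3$, together with groups
$U_x$ $(x\in X)$ of permutations of $X$, called the {\it root groups}. It is
required that $U_x$ fixes $x$ and is regular on $X\sminus\{x\}$, and that every
element $\varphi$ of a root group satisfies $U_y^{\varphi}=U_{y\varphi}$ for all
$y\in X$. Any permutation $\varphi$ with this last property is an
{\it automorphism} of $\mouf$. Choose two points and call them $\infty$ and $1$.
The regular action of $U_\infty$ turns $U:=X\sminus\{\infty\}$ into a group with
identity $1$, and that of $U_1$ turns $U^\circ:=X\sminus\{1\}$ into a group with
identity $\infty$. The Moufang set is {\it special} if each element of
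$U^*:=X\sminus\{1,\infty\}$ has the same inverse in these two groups. (In the usual
additive notation $\mouf=\mouf(U,\tau)$ this reads $(-a)\tau=-(a\tau)$.) The basic
example is the projective line over a field.

The Root Groups Conjecture for special Moufang sets
\cite[Conjecture 7.2.1]{DS2} asserts that $U$ is abelian. Every element of $U^*$
has prime or infinite order, so it is natural to attack the conjecture one prime at
a time. De Medts, Segev and Tent \cite{DST} proved it when $U$ contains an
involution, and Segev \cite{S1} proved it when $U$ contains an element of order
$p\equiv 1\pmod 4$. As far as we know, there has been no result of this kind since
2010. Our main result is the following; it is new for the primes
$p\equiv 7\pmod{12}$.

\begin{thm}\label{thm main}
Let $\mouf$ be a special Moufang set. If $U$ contains an element of prime order
$p\equiv 1\pmod 3$, then $U$ is abelian.
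\end{thm}

\noindent
No finiteness condition is imposed, and nothing is assumed about the orders of the
other elements of $U$.

\begin{cor}\label{cor periodic}
Let $\mouf$ be a special Moufang set. If $U$ is periodic and has no element of
order congruent to $11$ modulo $12$, then $U$ is abelian.
\end{cor}
\begin{proof}
By \cite[Theorem 5.5]{DST}, by \cite{S1} and by Theorem \ref{thm main}, we may
assume that $U$ has exponent $3$. Then $U$ is nilpotent
\cite[12.3.5 and 12.3.6]{R}, and hence abelian by the theorem of Segev and Weiss
(Theorem \ref{thm SW} below).
\end{proof}

In \cite{S2} Segev showed that a uniquely $2$-divisible group is solvable if it has
an involutory automorphism with finitely many fixed points. He deduced that $U$ is
abelian if some involution of the Hua subgroup has finite centralizer in $U$. We
use automorphisms of order $3$ instead. Here we do not argue inside the group $U$
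alone, but play the two groups $U$ and $U^\circ$ against each other.

\begin{thm}\label{thm three}
If a special Moufang set has an automorphism of order $3$ with exactly two fixed
points, then its root groups are abelian.
\end{thm}

This leads to a criterion which also makes sense when $U$ is torsion-free. It
involves the usual maps $\mu_a$ (Notation \ref{not}). For the projective line over
a field $x\mu_a=-a^2/x$, so there the hypothesis says that the field contains a
primitive cube root of unity.

\begin{thm}\label{thm omega}
Let $\mouf$ be a special Moufang set. Suppose that for some $a\in U^*$ the equation
$x\mu_a=ax$ has exactly two solutions $x\in U^*$. Then $U$ is abelian.
\end{thm}

Here is how the proofs go. To every triple $\Delta$ of distinct points we attach an
automorphism $\pi_\Delta$ which rotates $\Delta$ and depends only on its cyclic
order (Lemma \ref{lem pi}). If $\pi_\Delta^2$ has a fixed point, then a certain
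subgroup of $U$, built from $\Delta$ and this point, is nilpotent of class at most
$2$ (Proposition \ref{prop class2}). Now let $\theta$ be as in Theorem
\ref{thm three} and let $\Delta$ be {\it any} orbit of $\theta$ of length $3$. Then
$\pi_\Delta$ commutes with $\theta$, so $\pi_\Delta^2$ fixes both fixed points of
$\theta$. Thus Proposition \ref{prop class2} applies to all these orbits, in $U$ as
well as in $U^\circ$, and this forces $U$ to be a $2$-Engel group.

For Theorems \ref{thm omega} and \ref{thm main} we take $\theta=\pi_\Delta^2$ with
$\Delta=(\infty,1,a)$. If $a$ has order $p\equiv 1\pmod 3$, then $\theta$ fixes two
points of the projective line $\lan a\ran\cup\{\infty\}$. We show that it fixes no
other point of $X$ (Proposition \ref{prop two}), using an identity which describes
the action of $\mu_a^2$ on elements that commute with $a$ (Lemma \ref{lem comm}).

We do not prove the whole conjecture. It remains open when every element of $U^*$
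has order $3$, order congruent to $11$ modulo $12$, or infinite order. For these
cases we have the following criterion. It asks for solvable centralizers where
\cite[Corollary 1.2]{S2} asks for a finite one, but it asks this of all the
automorphisms $\mu_a^2$. It is not used in the proofs of the theorems above, and we
do not know how much of it is implicit in \cite{S1}.

\begin{thm}\label{thm solv}
Let $\mouf$ be a special Moufang set. Suppose that $\mu_a^4=1$ and that
$C_U(\mu_a^2)$ is solvable, for every $a\in U^*$. Then $U$ is abelian.
\end{thm}

\noindent
The condition $\mu_a^4=1$ is automatic when $a$ has finite order \cite[\S4]{DS}.
Hence a counterexample with periodic root groups would contain a counterexample in
which some $\mu$-map is an involution. By \cite{DST} there is no counterexample in
which all $\mu$-maps are involutions.

\section{Notation and preliminary results}\label{sec not}

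\begin{notation}\label{not}
\begin{enumerate}
\item
From now on $\mouf$ is a special Moufang set, and $X$, $U$, $U^\circ$, $U^*$ are as
in the introduction. In view of \cite[Theorem 5.5]{DST} we assume that $U$ has no
involutions. Permutations of $X$ act on the right and are denoted by Greek letters.

\item
For $a\in U$ let $\alpha_a$ be the element of $U_\infty$ with $1\alpha_a=a$. For
$a\in U^\circ$ let $\beta_a$ be the element of $U_1$ with $\infty\beta_a=a$. The
products in $U$ and in $U^\circ$ are
\[
ab:=a\alpha_b\qquad\text{and}\qquad a\circ b:=a\beta_b .
\]
Powers $a^n$ and conjugates $a^b=b^{-1}ab$ are always taken in $U$. We put
$\infty^{-1}:=\infty$, so that $a^{-1}$ is the inverse of $a$ in both groups.

\item
For $a\in U^*$ let $\mu_a:=\beta_a^{-1}\alpha_a\beta_a^{-1}$. This automorphism
interchanges $1$ and $\infty$, so it is the usual $\mu$-map, and
$a\mu_a=a^{-1}$.

\item
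A {\it triangle} is an ordered triple $\Delta=(x_0,x_1,x_2)$ of distinct points,
with indices read modulo $3$. Let $\xi_i$ be the element of $U_{x_i}$ which maps
$x_{i+1}$ to $x_{i+2}$. We set $\pi_\Delta:=\xi_1\xi_0$ and
$\rho_\Delta:=\pi_\Delta^2$.

\item
A subset of $X\sminus\{x\}$ is {\it abelian at $x$} if it is contained in one orbit
of an abelian subgroup of $U_x$.
\end{enumerate}
\end{notation}

\begin{remarks}\label{rem basic}
\begin{enumerate}
\item
The root groups generate a doubly transitive group of automorphisms. So any ordered
pair of distinct points may serve as $(\infty,1)$. Interchanging $\infty$ and $1$
interchanges $U$ and $U^\circ$. The notions in Notation \ref{not}(4) and (5) do not
depend on this pair and are respected by automorphisms.

\item
An automorphism $\varphi$ that fixes $1$ and $\infty$ conjugates $\alpha_a$,
$\beta_a$, $\mu_a$ to $\alpha_{a\varphi}$, $\beta_{a\varphi}$, $\mu_{a\varphi}$,
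and it induces automorphisms of $U$ and of $U^\circ$. An automorphism $\tau$ that
interchanges $1$ and $\infty$ satisfies $\alpha_a^\tau=\beta_{a\tau}$ and
$\beta_a^\tau=\alpha_{a\tau}$. It induces isomorphisms $U\to U^\circ$ and
$U^\circ\to U$, and in particular it commutes with inversion.

\item
Let $\psi$ be an automorphism that fixes $1$. Then
$\varphi:=\psi\beta_{\infty\psi}^{-1}$ fixes $1$ and $\infty$, and
\[
(x\circ y^{-1})\varphi=(x\psi)\circ(y\psi)^{-1}\qquad\text{for all }x,y\in U^\circ .
\]
\end{enumerate}
\end{remarks}

We quote two results.

\begin{lemma}[\cite{DS}, Proposition 4.6]\label{lem powers}
Let $a\in U^*$ and let $\mu$ be a $\mu$-map. The order of $a$ is a prime or
infinite, and it equals the order of $a\mu$. If $n\ge 1$ and $a^n\ne 1$, then $a$
has a unique $n$-th root in $U$, and $\big((a^n)\mu\big)^n=a\mu$.
\end{lemma}

Thus $U$ and $U^\circ$ are uniquely $2$-divisible. By Remark \ref{rem basic}(2),
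the last assertion of the lemma says that
\begin{equation}\label{eq powers}
\text{if $a^n\ne 1$, then the $n$-th power of $a^n$ in $U^\circ$ is $a$.}
\end{equation}
If $a$ has prime order $p$, it says that $(a^t)\mu=(a\mu)^{1/t}$ for
$t\in\FF_p^*$.

\begin{thm}[\cite{SW}]\label{thm SW}
In a special Moufang set, either $U$ is an elementary abelian $2$-group, or $U$ has
no proper nontrivial subgroup invariant under the Hua subgroup
$\lan\mu_a\mu_b\mid a,b\in U^*\ran$. In particular, if $U$ is solvable or
$Z(U)\ne 1$, then $U$ is abelian.
\end{thm}

The next identities are well known (see \cite{DS,DS2,DST}). We include the proofs,
since our notation is not the customary one.

\begin{lemma}\label{lem ident}
Let $a,b\in U^*$. Then
\begin{enumerate}
\item
$\mu_a=\alpha_a\beta_a^{-1}\alpha_a$, $\ \mu_{a^{-1}}=\mu_a^{-1}$ and
$\mu_{b\mu_a}=\mu_a^{-1}\mu_b^{-1}\mu_a$.
\end{enumerate}
If $ab\ne 1$, then also
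\begin{enumerate}\setcounter{enumi}{1}
\item
$a\circ b=\big((ab)\mu_b^{-1}\big)\,b=a\,\big((ab)\mu_a\big)$;

\item
$(ab)\circ b^{-1}=(a\mu_b)\,b^{-1}$ and
$a\mu_{ab}=b^{-1}a^{-1}(a\mu_b)\,b^{-1}$;

\item
$\mu_{a\circ b}=\mu_b\,\mu_{ab}^{-1}\,\mu_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad
Since $a\mu_a=a^{-1}$ we have $\alpha_a\mu_a=\mu_a\beta_a^{-1}$. Cancelling
$\beta_a^{-1}$ on the right gives the first equality. The second is clear, and the
third follows from the first and Remark \ref{rem basic}(2).
\smallskip

\noindent
(2):\quad
By (1), $\beta_b=\alpha_b\mu_b^{-1}\alpha_b$, which is the first equality. To get
the second, apply the first to $b^{-1}\circ a^{-1}$ and invert.
\smallskip

\noindent
(3):\quad
Apply (2) to $ab$ and $b^{-1}$ in place of $a$ and $b$.
\smallskip

\noindent
(4):\quad
Put $c:=ab$. Using $\alpha_c=\beta_c\mu_c\beta_c$ and (2) we get
\begin{align*}
\beta_{a\circ b}=\beta_a\beta_b
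&=\alpha_a\mu_a^{-1}\,\beta_c\mu_c\beta_c\,\mu_b^{-1}\alpha_b\\
&=\alpha_a\alpha_{c\mu_a}\,\mu_a^{-1}\mu_c\mu_b^{-1}\,\alpha_{c\mu_b^{-1}}\alpha_b
=\alpha_{a\circ b}\,\mu_a^{-1}\mu_c\mu_b^{-1}\,\alpha_{a\circ b}.
\end{align*}
Now compare with
$\beta_{a\circ b}=\alpha_{a\circ b}\,\mu_{a\circ b}^{-1}\,\alpha_{a\circ b}$.
\end{proof}

\begin{lemma}\label{lem pi}
Let $\Delta=(x_0,x_1,x_2)$ be a triangle. Then
\begin{enumerate}
\item
$x_i\pi_\Delta=x_{i+1}$ for all $i$;

\item
$\pi_\Delta$ commutes with every automorphism $\theta$ such that
$x_i\theta=x_{i+1}$ for all $i$;

\item
if $\Delta=(\infty,1,a)$, then $\rho_\Delta=\mu_a\alpha_a$ and
$\pi_\Delta^3=\mu_a^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\Delta=(\infty,1,a)$. Then $\pi_\Delta=\beta_a^{-1}\alpha_a$,
and (1) holds because $\infty\beta_a^{-1}=a^{-1}$. Part (3) follows from
$\mu_a=\beta_a^{-1}\alpha_a\beta_a^{-1}=\alpha_a\beta_a^{-1}\alpha_a$. For (2), let
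$\Delta'=(x_1,x_2,x_0)$. Every $\theta$ as in (2) conjugates $\pi_\Delta$ to
$\pi_{\Delta'}$. By (1) we may take $\theta=\pi_\Delta$, so
$\pi_{\Delta'}=\pi_\Delta$.
\end{proof}

\begin{lemma}\label{lem comm}
Let $a,c\in U^*$. If both $c$ and $a^2\circ c\circ a^{-2}$ lie in $C_U(a)$, then
$c\mu_a^2=a\circ c\circ a^{-1}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the permutation $x\mapsto x^{-1}$ of $X$. For $e\in U^*$ put
$\mu:=\mu_e$, $\alpha:=\alpha_e$, $\gamma:=\beta_e^{-1}$, $\alpha':=\alpha^\sigma$
and $\gamma':=\gamma^\sigma$. Then $\alpha'$ fixes $\infty$ and $x\alpha'=e^{-1}x$
for $x\in U$, while $\gamma'$ fixes $1$ and $x\gamma'=e\circ x$ for $x\in U^\circ$.
So $\alpha'$ commutes with $\alpha$, and $\gamma'$ commutes with $\gamma$. Since
$\sigma$ commutes with $\mu$,
\[
\mu=\alpha\gamma\alpha=\gamma\alpha\gamma=\alpha'\gamma'\alpha'=\gamma'\alpha'\gamma' .
\]
Let $\delta:=\alpha\alpha'$ and $\varepsilon:=\gamma(\gamma')^{-1}$. On $U$ the map
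$\delta$ is conjugation by $e$, so its set of fixed points is
$C_U(e)\cup\{\infty\}$. On $U^\circ$ we have
$x\varepsilon=e^{-1}\circ x\circ e^{-1}$. From
$\gamma\alpha\gamma=\gamma'\alpha'\gamma'$ we get
$\alpha'=\varepsilon\alpha\varepsilon$, and hence
\begin{equation}\label{eq epsdelta}
\varepsilon\delta=\varepsilon\alpha\,\varepsilon\alpha\varepsilon
=\alpha'\alpha\varepsilon=\delta\varepsilon .
\end{equation}
Also $\alpha'\mu=\mu\gamma'$, so
\begin{equation}\label{eq musq}
\delta\gamma\delta\gamma'=\alpha'(\alpha\gamma\alpha)\alpha'\gamma'
=\mu\gamma'\alpha'\gamma'=\mu^2 .
\end{equation}

First take $e=a^2$. Then $C_U(e)=C_U(a)$, and $e\circ e=a$ by \eqref{eq powers}. By
\eqref{eq epsdelta}, $\varepsilon$ preserves $C_U(a)\cup\{\infty\}$. So this set
contains $(e\circ c\circ e^{-1})\varepsilon=c\circ a^{-1}$.

Now take $e=a$. We have just seen that $\delta$ fixes $c\gamma$ as well as $c$. By
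\eqref{eq musq}, $c\mu_a^2=c\gamma\gamma'=a\circ c\circ a^{-1}$.
\end{proof}

\begin{cor}\label{cor comm}
Let $\Delta=(x_0,x_1,x_2)$ be a triangle and let $c$ be a fourth point. If
$\{x_1,x_2,c\}$ is abelian at $x_0$ and $\{x_0,x_2,c\}$ is abelian at $x_1$, then
$\pi_\Delta^3$ fixes $c$.
\end{cor}
\begin{proof}
We may assume that $\Delta=(\infty,1,a)$. Then $c$ commutes with $a$ both in $U$
and in $U^\circ$. In $U^\circ$ it therefore commutes also with $a^2$, the unique
square root of $a$ in that group. Now apply Lemmas \ref{lem comm} and
\ref{lem pi}(3).
\end{proof}

\section{The proof of Theorem \ref{thm three}}

By Lemma \ref{lem pi}, the fixed points of $\rho_{(\infty,1,a)}=\mu_a\alpha_a$ lie
in $U^*$, and for $b\in U^*$,
\begin{equation}\label{eq fixed}
\rho_{(\infty,1,a)}\text{ fixes }b^{-1}\quad\Longleftrightarrow\quad b\mu_a=ab .
\end{equation}

\begin{lemma}\label{lem sym}
Let $a,b\in U^*$ with $b\mu_a=ab$. Then
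\begin{enumerate}
\item
$a\mu_b=ba$;

\item
if $\mu_a^2$ fixes $b$, then $ab=ba$ and $\mu_a^4=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad
We may assume that $c:=b^{-1}a\ne 1$. By Lemma \ref{lem ident}(3),
\[
b^{-1}\mu_c=a^{-1}b\,(b^{-1}\mu_a)\,a^{-1}=a^{-1}b\,(ab)^{-1}a^{-1}=a^{-3}.
\]
So $a^{-3}\ne 1$ and $(a^{-3})\mu_c^{-1}=b^{-1}$. By Lemma \ref{lem powers},
$a^{-1}\mu_c^{-1}=b^{-3}$. As $\mu_c^{-1}=\mu_{a^{-1}b}$, a second application of
Lemma \ref{lem ident}(3) gives
\[
b^{-3}=b^{-1}a\,(a^{-1}\mu_b)\,b^{-1}.
\]
Hence $a^{-1}\mu_b=a^{-1}b^{-1}$, and (1) follows by inverting.
\medskip

\noindent
(2):\quad
Note that $ab=b\mu_a\ne 1$. By hypothesis $(ab)\mu_a=b$. So Lemma
\ref{lem ident}(2) gives first $a\circ b=ab$, and then $(ab)\mu_b^{-1}=a$. Thus
$ab=a\mu_b=ba$, by (1).

Put $\kappa:=\mu_{ab}$. Since $ab=b\mu_a=a\mu_b=a\circ b$, parts (1) and (4) of
Lemma \ref{lem ident} give
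\[
\kappa=\mu_a^{-1}\mu_b^{-1}\mu_a,\qquad
\kappa=\mu_b^{-1}\mu_a^{-1}\mu_b,\qquad
\kappa=\mu_b\kappa^{-1}\mu_a .
\]
The last two equations yield $\kappa=\mu_a\mu_b\mu_a$, and comparing with the first
we get $\mu_a^2=\mu_b^{-2}$. Squaring the first equation now gives
$\kappa^2=\mu_a^2$, and squaring the second gives $\kappa^2=\mu_a^{-2}$. So
$\mu_a^4=1$.
\end{proof}

\begin{prop}\label{prop class2}
Let $\Delta=(x_0,x_1,x_2)$ be a triangle such that $\rho_\Delta$ fixes $1$. Set
\[
d_i:=x_i\circ x_{i+1}^{-1}\in U^*,\qquad
P:=\lan d_0,d_1,d_2\ran\le U,\qquad k:=d_0d_1d_2 .
\]
Then $P'=\lan k\ran\le Z(P)$. In particular, $k$ is fixed by every automorphism of
$U$ which permutes $d_0,d_1,d_2$ cyclically.
\end{prop}
\begin{proof}
The points $x_i$ are moved by $\rho_\Delta$, so they lie in $U^\circ$. Replacing
$\Delta$ by $\Delta\beta_{x_0}^{-1}$ changes neither the hypothesis nor the $d_i$.
So we may assume that
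\[
\Delta=(\infty,b,ab)=(\infty,1,a)\alpha_b,\qquad\text{with }a,b,ab\in U^* .
\]
Then $\rho_{(\infty,1,a)}$ fixes $b^{-1}$. By \eqref{eq fixed} and Lemma
\ref{lem sym}(1), $a\mu_b=ba$. By Lemma \ref{lem ident}(3),
$d_1^{-1}=(ab)\circ b^{-1}=bab^{-1}$. Thus
\begin{equation}\label{eq di}
d_0=b^{-1},\qquad d_1=ba^{-1}b^{-1},\qquad d_2=ab ,
\end{equation}
so $P=\lan a,b\ran$ and $k=a^{-1}a^b$.

From \eqref{eq di} we read off that $d_2d_0^2d_1=d_0$. By Remark
\ref{rem basic}(3), applied to $\psi=\rho_\Delta$, some automorphism of $U$ maps
each $d_i$ to $d_{i+2}$. Hence also
\[
d_1d_2^2d_0=d_2\qquad\text{and}\qquad d_0d_1^2d_2=d_1 .
\]
Put $c:=bab^{-1}$. The first of these relations reads $c^{-1}aba=ab$, that is,
$c^{-1}ac=a$. The second reads $a^{-2}a^b=c^{-1}$. Therefore $k=ac^{-1}$ commutes
with $a$. It commutes with $b$ as well, because
$bkb^{-1}=b(a^{-1}a^b)b^{-1}=c^{-1}a=k$. So the commutator $k$ of the two
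generators of $P$ is central, and $P'=\lan k\ran$. Being central, $k=d_0d_1d_2$
equals its conjugates $d_1d_2d_0$ and $d_2d_0d_1$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm three}]
Let $\theta$ be the given automorphism, and take its two fixed points as $1$ and
$\infty$. Then $\theta$ is a fixed-point-free automorphism of each of the groups
$U$ and $U^\circ$.

Let $x\in U^*$ and $\Delta:=(x,x\theta,x\theta^2)$. By Lemma \ref{lem pi}(2),
$\pi_\Delta$ commutes with $\theta$, so it preserves $\{1,\infty\}$. Hence
$\rho_\Delta$ fixes $1$ and $\infty$. In Proposition \ref{prop class2} the elements
$d_i$ are permuted cyclically by $\theta$, so $k=1$ and $P$ is abelian. This proves
the first of the following statements, and the second is obtained by interchanging
$1$ and $\infty$.
\begin{itemize}
\item[(a)]
If $x\in U^*$ and $v=x\circ(x\theta)^{-1}$, then $v$, $v\theta$, $v\theta^2$
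commute in $U$, and their product in $U$ is $1$.

\item[(b)]
If $y\in U^*$ and $w=y\,(y\theta)^{-1}$, then $w$, $w\theta$, $w\theta^2$ commute
in $U^\circ$, and their product in $U^\circ$ is $\infty$.
\end{itemize}

Let $x$ and $v$ be as in (a), and apply (b) to $y:=v\,(v\theta^2)^{-1}\in U^*$. By
(a),
\[
w=y\,(y\theta)^{-1}=v\,(v\theta^2)^{-1}\,v\,(v\theta)^{-1}=v^3 .
\]
Here $w\ne 1$, so $w\circ w\circ w=v$ by \eqref{eq powers}. Put
$x':=w\circ(w\theta^2)^{-1}$. By (b), the same computation in $U^\circ$ gives
\[
x'\circ(x'\theta)^{-1}=w\circ w\circ w=v=x\circ(x\theta)^{-1}.
\]
So $\theta$ fixes $x^{-1}\circ x'$, and therefore $x=x'$. It now follows from (b)
that $x\circ(x\theta)\circ(x\theta^2)=\infty$. This holds for all $x\in U^*$, and
interchanging $1$ and $\infty$ once more we obtain
\begin{equation}\label{eq split}
x\,(x\theta)\,(x\theta^2)=1\qquad\text{for all }x\in U.
\end{equation}

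We finish with a classical argument, which goes back to Burnside (see also
\cite{N}). In the semidirect product $U\rtimes\lan\theta\ran$, equation
\eqref{eq split} says that all elements of the coset $U\theta^{-1}$ have order $3$.
Hence $x\,x^{\psi}x^{\psi^2}=1$ for all $x\in U$ and all $\psi\in\theta U$.
Replacing $x$ by $x^{-1}$ and inverting gives $x^{\psi^2}x^{\psi}x=1$, so $x$
commutes with $x^\psi$. Let $N$ be the normal closure of $x$ in $U$. We have shown
that $N$ centralizes $N^\theta$, and so it also centralizes $N^{\theta^2}$. Since
$N\le N^{\theta}N^{\theta^2}$ by \eqref{eq split}, $N$ is abelian. Thus $U$ is a
$2$-Engel group. By Levi's theorem \cite[12.3.6]{R} it is nilpotent, and by Theorem
\ref{thm SW} it is abelian.
\end{proof}

\section{The proofs of Theorems \ref{thm omega} and \ref{thm main}}

\begin{proof}[Proof of Theorem \ref{thm omega}]
By \eqref{eq fixed} there is a triangle $\Delta=(x_0,x_1,x_2)$ such that
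$\rho_\Delta$ has exactly two fixed points. In view of Theorem \ref{thm three} it
suffices to show that $\rho_\Delta^3=1$.

Take the two fixed points as $1$ and $\infty$, and use the notation of Proposition
\ref{prop class2}. Then $\rho_\Delta$ is a fixed-point-free automorphism of $U$
which permutes the $d_i$ cyclically. So $k=1$ and $P$ is abelian. The automorphism
$\beta_{x_i}^{-1}$ maps $x_i$ to $\infty$, and it maps $\{1,x_{i+1},x_{i-1}\}$ to
$\{1,d_i^{-1},d_{i-1}\}\subseteq P$. Hence $\{1,x_{i+1},x_{i-1}\}$ is abelian at
$x_i$, for each $i$. By Corollary \ref{cor comm}, $\pi_\Delta^3$ fixes $1$.

So $\rho_\Delta$ and $\pi_\Delta^3$ have a common fixed point. Choose the base
points anew, so that $\Delta=(\infty,1,a)$, and call this fixed point $b^{-1}$.
Then $b\mu_a=ab$, and $\mu_a^2=\pi_\Delta^3$ fixes $b$. By Lemma \ref{lem sym}(2),
$\rho_\Delta^3=\mu_a^4=1$.
\end{proof}

\begin{prop}\label{prop two}
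Let $a\in U$ have prime order $p\equiv 1\pmod 3$. Then $\rho_{(\infty,1,a)}$ has
exactly two fixed points in $X$.
\end{prop}
\begin{proof}
Let $L_0:=\lan a\ran\cup\{\infty\}$ and $G_0:=\lan\alpha_a,\mu_a\ran$. By Lemma
\ref{lem powers}, $(a^t)\mu_a=a^{-1/t}$ for $t\in\FF_p^*$. So $G_0$ preserves
$L_0$, and it is doubly transitive on $L_0$. Since $\mu_a^2$ fixes $\infty$, $1$
and $a$, it is central in $G_0$. The fixed points of
$\rho_{(\infty,1,a)}=\mu_a\alpha_a$ in $L_0$ are the points $a^t$ with
$t^2-t+1=0$. There are two of them, because $p\equiv 1\pmod 3$.

Suppose that there is a further fixed point $b^{-1}\notin L_0$. Set
\[
\Delta:=(\infty,b,ab)=(\infty,1,a)\alpha_b,\qquad
L:=L_0\alpha_b=\lan a\ran b\cup\{\infty\}.
\]
Then $1\notin L$, and $\rho_\Delta$ fixes $1$ and two points
$y,y'\in\lan a\ran b$. Let $d_i$ and $P$ be as in Proposition \ref{prop class2}. By
\eqref{eq di}, $P=\lan a,b\ran$. By Lemma \ref{lem sym}(1), $a\mu_b=ba$. So $P$ is
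generated by $a$ and $a\mu_b$, which both have order $p$. Hence the exponent of
$P/P'$ divides $p$.

We claim that for each $x\in\lan a\ran b$,
\begin{equation}\label{eq coset}
a\mu_x\in P\qquad\text{and}\qquad
(L\sminus\{x\})\beta_x^{-1}\subseteq\lan a\mu_x\ran\,x^{-1}.
\end{equation}
The first assertion is clear for $x=b$. If $x=a^sb$ with $s\in\FF_p^*$, then by
Lemmas \ref{lem powers} and \ref{lem ident}(3),
\[
(a\mu_x)^{1/s}=(a^s)\mu_{a^sb}=b^{-1}a^{-s}(a\mu_b)^{1/s}\,b^{-1}\in P .
\]
For the second assertion, $\infty\beta_x^{-1}=x^{-1}$, and for $t\in\FF_p^*$ the
same two lemmas give $(a^tx)\circ x^{-1}=(a\mu_x)^{1/t}x^{-1}$.

Let $e:=y'\circ y^{-1}\in U^*$. By \eqref{eq coset}, $e\in P$. Let $\varphi$ be the
automorphism of $U$ obtained from $\psi=\rho_\Delta$ in Remark \ref{rem basic}(3).
It fixes $e$ and permutes the $d_i$ cyclically. As $d_0d_1d_2\in P'$, it follows
that $u\,(u\varphi)\,(u\varphi^2)\in P'$ for all $u\in P$. So $e^3\in P'$, and
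since $p\ne 3$,
\begin{equation}\label{eq e}
1\ne e\in P'\le Z(P).
\end{equation}

By \eqref{eq coset} we have $\lan a\mu_y\ran y^{-1}=\lan a\mu_y\ran e$. So the
automorphism $\beta_y^{-1}$, which maps $y$ to $\infty$, maps
$(L\sminus\{y\})\cup\{1\}$ into the group $\lan a\mu_y,e\ran$. This group is
abelian by \eqref{eq e}. Thus $(L\sminus\{y\})\cup\{1\}$ is abelian at $y$. In the
same way $(L\sminus\{y'\})\cup\{1\}$ is abelian at $y'$.

Choose $\eta\in G_0^{\alpha_b}$ such that $\Delta\eta=(y,y',y'')$ for some
$y''\in L$. By Corollary \ref{cor comm}, $\pi_{\Delta\eta}^3$ fixes $1$. But
$\pi_\Delta^3=(\mu_a^2)^{\alpha_b}$ commutes with $\eta$, so
$\pi_{\Delta\eta}^3=\pi_\Delta^3$. Therefore $\mu_a^2$ fixes $b^{-1}$, and hence
$b$. By Lemma \ref{lem sym}(2), $ab=ba$. So $P'=1$, which contradicts \eqref{eq e}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $a\in U$ have prime order $p\equiv 1\pmod 3$. By Proposition \ref{prop two} and
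\eqref{eq fixed}, the equation $x\mu_a=ax$ has exactly two solutions in $U^*$. By
Theorem \ref{thm omega}, $U$ is abelian.
\end{proof}

\section{The proof of Theorem \ref{thm solv}}

In this section we assume the hypotheses of Theorem \ref{thm solv}, and we suppose
for a contradiction that $U$ is not abelian. By Theorem \ref{thm SW}, $U$ is not
solvable and $Z(U)=1$. For $a\in U^*$ set
\[
\nu_a:=\mu_a^2,\qquad Y_a:=C_U(\nu_a),\qquad
S_a:=\{x\in U^*\mid x\nu_a=x^{-1}\}.
\]
Then $a\in Y_a\ne U$, so $\nu_a$ is an involution.

As always for an involutory automorphism of a uniquely $2$-divisible group, each
$u\in U\sminus Y_a$ can be written as $u=cs$ with $c\in Y_a$ and $s\in S_a$: take
for $s$ the square root of $(u\nu_a)^{-1}u$. The corresponding statement holds in
$U^\circ$.

The fixed points of $\nu_a$, with the centralizers of $\nu_a$ in their root groups,
form a special Moufang set. By Theorem \ref{thm SW} its root groups are abelian. So
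any two elements of $Y_a\sminus\{1\}$ commute both in $U$ and in $U^\circ$. If
$1\ne y\in Y_a$, then Lemma \ref{lem comm} shows that $Y_a\le Y_y$. In particular
$a\in Y_y$, so by symmetry $Y_y=Y_a$.

\begin{lemma}\label{lem four}
If $x\in S_a$, then $\nu_x$ inverts $Y_a$.
\end{lemma}
\begin{proof}
The involution $\nu_a$ inverts $\mu_x$. So it commutes with $\nu_x$, and
$\nu_a\nu_x=\nu_a^{\mu_x}=\nu_y$, where $y:=a\mu_x$. We show that
$U=\lan Y_a,Y_x,Y_y\ran$.

Let $s\in S_a$. By unique $2$-divisibility there is exactly one $m\in U$ with
$m^2s^{-1}m^2=s\nu_x$. This equation is also satisfied by $m\nu_x$ and by
$(m\nu_a)^{-1}$. So $m\in Y_x$, and $\nu_a$ inverts $m$. Then $m^{-1}sm^{-1}$ is
inverted by both $\nu_a$ and $\nu_x$, so it lies in $Y_y$. Thus
$S_a\subseteq\lan Y_x,Y_y\ran$, as required.

The group $Y_a\cap Y_x$ lies in all three abelian groups $Y_a$, $Y_x$, $Y_y$, so it
is contained in $Z(U)=1$. Hence $\nu_x$ acts without nontrivial fixed points on the
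abelian group $Y_a$, and therefore inverts it.
\end{proof}

Let $R_a:=\lan\nu_x\nu_{x'}\mid x,x'\in S_a\ran$. By Lemma \ref{lem four}, $R_a$
fixes $Y_a$ pointwise.

\begin{lemma}\label{lem R}
Let $a\in U^*$. Then
\begin{enumerate}
\item
for $x\in S_a$ and $1\ne c\in Y_a$, both $x^c$ and $c\circ x\circ c^{-1}$ lie in
the $R_a$-orbit of $x$;

\item
$C_U(a)=Y_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad
Write $c=d^2$ with $d\in Y_a$. Then $x^d\in S_a$. Since $\nu_x$ fixes $x$ and
inverts $d$, the element $\eta:=\nu_x\nu_{x^d}$ of $R_a$ maps $x^{d^{-1}}$ to
$x^d$. As $\eta$ fixes $d$, we get $x\eta=x^c$. The same argument works in
$U^\circ$.
\medskip

\noindent
(2):\quad
We have $Y_a\le C_U(a)$. If the inclusion is proper, then there is some
$x\in S_a\cap C_U(a)$. Since $R_a$ normalizes $C_U(a)$, part (1) shows that
$a^2\circ x\circ a^{-2}\in C_U(a)$. By Lemma \ref{lem comm},
$a\circ x\circ a^{-1}=x\nu_a=x^{-1}$. So in $U^\circ$ the element $x$ commutes with
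the square of $a$ but not with $a$. This is impossible in a uniquely $2$-divisible
group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm solv}]
Let $a\in U^*$. If $x\in S_a$, then $a^2\in S_x$ by Lemma \ref{lem four}, and so
$\nu_{a^2}$ inverts $x$, by the same lemma. Since also $Y_{a^2}=Y_a$, we have
$\nu_{a^2}=\nu_a$.

Put $\varphi:=\mu_a^{-1}\mu_{a^2}$. By Lemma \ref{lem powers},
$a\mu_{a^2}=a^{-4}$, so $a\varphi=a^4$. For $x\in S_a$ the involution $\nu_x$
inverts $\mu_a$ and $\mu_{a^2}$, so it conjugates $\varphi$ to
$\mu_a\mu_{a^2}^{-1}=\mu_a^{-1}\nu_a\nu_{a^2}\mu_{a^2}=\varphi$. Hence $\varphi$
normalizes $Y_x$ and centralizes $R_a$.

Pick $x\in S_a$ and set $x':=x\varphi\in Y_x$. By Lemma \ref{lem R}(1) there is
$\eta\in R_a$ with $x\eta=x^a$. Then $x'\eta=(x^a)\varphi=(x')^{a^4}$. As $x$
commutes with $x'$, it follows that $x^a$ commutes with $(x')^{a^4}$. So
$(x')^{a^3}\in C_U(x)=Y_x$, by Lemma \ref{lem R}(2). Applying $\nu_x$ we get
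$(x')^{a^3}=(x')^{a^{-3}}$, that is, $a^6\in C_U(x')=Y_x$. But $\nu_x$ inverts
$a^6$, and $U$ has no involutions. Hence $a^3=1$.

Since $a$ was arbitrary, $U$ has exponent $3$. So $U$ is nilpotent
\cite[12.3.5 and 12.3.6]{R}, a contradiction.
\end{proof}

\begin{thebibliography}{DST}

\bibitem[DS]{DS}
T.~De Medts and Y.~Segev, {\it Identities in Moufang sets},
Trans. Amer. Math. Soc. {\bf 360} (2008), 5831--5852.

\bibitem[DS2]{DS2}
T.~De Medts and Y.~Segev, {\it A course on Moufang sets},
Innov. Incidence Geom. {\bf 9} (2009), 79--122.

\bibitem[DST]{DST}
T.~De Medts, Y.~Segev and K.~Tent, {\it Special Moufang sets, their root groups and
their $\mu$-maps}, Proc. London Math. Soc. (3) {\bf 96} (2008), 767--791.

\bibitem[N]{N}
B.~H.~Neumann, {\it Groups with automorphisms that leave only the neutral element
fixed}, Arch. Math. {\bf 7} (1956), 1--5.

\bibitem[R]{R}
D.~J.~S.~Robinson, {\it A course in the theory of groups}, 2nd ed.,
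Graduate Texts in Mathematics 80, Springer, New York, 1996.

\bibitem[S1]{S1}
Y.~Segev, {\it Toward the abelian root groups conjecture for special Moufang sets},
Adv. Math. {\bf 223} (2010), 1545--1554.

\bibitem[S2]{S2}
Y.~Segev, {\it Almost regular involutory automorphisms of uniquely $2$-divisible
groups}, arXiv preprint, September 2010.

\bibitem[SW]{SW}
Y.~Segev and R.~M.~Weiss, {\it On the action of the Hua subgroups in special Moufang
sets}, Math. Proc. Cambridge Philos. Soc. {\bf 144} (2008), 77--84.

\end{thebibliography}

\end{document}
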